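# Exact horizon spectrum and all-order entropy of de Sitter space with holographic vacuum energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the apparent horizon (AH) of de Sitter (dS) space in holographically regularized quantum cosmology, keeping the full potential of the Wheeler–DeWitt (WDW) equation. The horizon area obeys an exact quantization condition, which we expand to all orders. The levels are exponentially narrow resonances whose spacing is given by an elliptic integral. With the Stefan–Boltzmann law and the unified first law, this spectrum yields the dS temperature and entropy to all orders. We correct the published logarithmic coefficient and show that it vanishes when the two levels of a transition are treated alike. The leading correction is then an explicit inverse-area term.

## 1. Introduction

A horizon carries an entropy proportional to its area [1] and radiates at a temperature set by its surface gravity [2]. Gibbons and Hawking showed that this holds for the cosmological horizon as well [3]. For dS space of radius $L=\sqrt{3/\Lambda}$, in Planck units, the temperature is $1/(2\pi L)$ and the entropy is $S=\pi L^2$. Throughout this article $S$ denotes this uncorrected value, one quarter of the area.

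Quantum corrections have been sought along two routes. The first expands the Euclidean path integral around the four-sphere, and has been carried out at one loop for general field content [4]. The second starts from a discrete area spectrum [5]. Following Mukhanov [6], one views Hawking radiation as a sequence of transitions between neighbouring levels and estimates its power from their widths. The Stefan–Boltzmann law then gives a temperature, and the first law gives an entropy [7].

Jalalzadeh, Moradpour and Tebyanian [8] took the second route for a closed Friedmann–Lemaître–Robertson–Walker universe whose electromagnetic vacuum energy is cut off by the Cohen–Kaplan–Nelson bound [9, 10]. They dropped the quartic term of the WDW potential, required square integrability, and obtained

$$
S_n=6\pi^2\Big(n+\frac{q+3}{4}\Big),\qquad S_{\rm AH}=S-\frac{15\pi^2}{4}\ln S+\text{const},\tag{1}
$$

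where $q$ is the factor ordering parameter. Logarithmic terms have since been derived from equally spaced spectra for black holes [11] and for the two Schwarzschild–dS horizons [12].

The truncation behind (1) does not improve at large $S$. The holographic vacuum energy grows as $L^2$, so the quartic term is a fixed fraction of the potential at every level. The full barrier has been studied semiclassically in related models. These studies give its action in terms of elliptic integrals [13], quasi-stationary states of a radiation-filled universe [14], a quantized scale in a tachyon model [15], and the tunnelling exponent for a fixed Casimir energy [16]. To our knowledge, the spectrum of the holographic model has not been obtained beyond (1).

In this article we solve that problem for every ordering $q>-3$ and every normalization of the cutoff for which a barrier exists. We obtain an exact quantization condition, the levels and their widths to all orders in $1/S$, and a sharp lower bound on the area quantum. For the normalization of [8] and $q=0$, we also give an explicit error bound that holds down to $n=0$. We then derive the temperature and entropy to all orders, and find the logarithmic coefficient for each way of assigning a radius to a transition.

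Our tools are Wronskian relations between recessive solutions, which are well established for anharmonic oscillators [17–20], and the Liouville–Green theorem [21]. The spectral results follow from the WDW equation alone. The thermodynamic results also rest on the postulates of [6–8], which we state but do not derive.

Section 2 derives the quantization condition and the spectrum. Section 3 treats the escape into the dS region and the error bound. Section 4 gives the temperature and entropy, and Section 5 concludes.

## 2. Quantum cosmology with the full holographic potential

We take as the definition of the model the WDW equation of [8],

$$
-a^q\frac{d}{da}\Big(a^{-q}\frac{d\psi}{da}\Big)+\Big(\frac{3\pi}{2}\Big)^2a^2\Big(1-\frac{a^2}{L^2}\Big)\psi=cL^2\psi .\tag{2}
$$

The right-hand side is the regularized vacuum energy. Ref. [8] uses $c=1$. We keep $c$ free because it depends on the normalization of the cutoff. With $x=a/L$ and $\psi=a^{q/2}\Phi$, Eq. (2) becomes

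$$
\Phi''=\Big[\lambda^2Q+\frac{q(q+2)}{4x^2}\Big]\Phi,\qquad Q=x^2-x^4-\epsilon,\qquad \lambda=\frac{3S}{2},\qquad \epsilon=\frac{4c}{9\pi^2}.\tag{3}
$$

Thus $\epsilon$ is a pure number, and the unknown $S$ is itself the semiclassical parameter.

A barrier exists for $0<\epsilon<1/4$, which we assume. The turning points are $x_\pm^2=\frac12\pm\kappa$, where $\kappa^2=\frac14-\epsilon$. They separate the well $0<x<x_-$, the barrier, and the dS region $x>x_+$. The actions of the well and the barrier are

$$
I=\int_0^{x_-}\!\sqrt{-Q}\,dx=\frac{\pi\epsilon}{4}\,{}_2F_1\big(\tfrac14,\tfrac34;2;4\epsilon\big),\qquad
J=\int_{x_-}^{x_+}\!\sqrt Q\,dx=\sqrt2\,I\big(\tfrac14-\epsilon\big).\tag{4}
$$

The first form follows by expanding in the quartic term. The second follows by setting $x^2=\frac12+s$ and expanding $(1+2s)^{-1/2}$.

At the origin we choose the same branch as [8], namely $\phi=x^{1+q/2}(1+\dots)$, where the bracket is a series in $x^2$ and $q>-3$. For real $\lambda$, every solution of (3) falls off as $1/x$ (compare [16]). Hence $\phi$ is square integrable for every $L$, and normalizability alone quantizes nothing. The spectrum must instead be read from the waves in the dS region.

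Let $w=x^3/3-x/2$ and $\operatorname{Re}\lambda>0$. For $k=\pm1,\pm3$ there is a unique solution $\Phi_k$ that decays along $\arg x=k\pi/6$ with

$$
\Phi_{\pm1}\sim x^{-1}e^{\pm i\lambda w},\qquad \Phi_{\pm3}\sim x^{-1}e^{\mp i\lambda w}.\tag{5}
$$

These solutions are analytic in $\lambda$, and each keeps its asymptotic form in the two adjacent Stokes sectors [17, 21]. On the real axis, $\Phi_{\pm1}$ are the two travelling waves of the dS region.

With $W(f,g)=fg'-f'g$, Eq. (5) gives
$$W(\Phi_{-1},\Phi_1)=W(\Phi_3,\Phi_1)=W(\Phi_{-1},\Phi_{-3})=2i\lambda .$$
Consequently

$$
\Phi_{-3}=\Phi_1+R\,\Phi_{-1},\qquad \Phi_3=\Phi_{-1}+R^*\Phi_1,\qquad R=\frac{W(\Phi_{-3},\Phi_1)}{2i\lambda},\tag{6}
$$

where $R^*(\lambda)=\overline{R(\bar\lambda)}$. The Wronskian of these two expressions is

$$
\tau\equiv\frac{W(\Phi_{-3},\Phi_3)}{2i\lambda}=RR^*-1 .\tag{7}
$$

Equation (3) is invariant under $x\to e^{-i\pi}x$. Under this rotation,
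$$\Phi_3(x)=-\Phi_{-3}(e^{-i\pi}x),\qquad \phi(x)=\eta\,\phi(e^{-i\pi}x),\qquad \eta=e^{i\pi(q+2)/2}.$$
It follows that $W(\phi,\Phi_3)=\eta\,W(\phi,\Phi_{-3})$. Whenever $\tau\neq0$, the solutions $\Phi_{\pm3}$ form a basis, and therefore

$$
\phi\;\propto\;\eta\,\Phi_{-3}-\Phi_3=(\eta-R^*)\,\Phi_1+(\eta R-1)\,\Phi_{-1}.\tag{8}
$$

The tunnelling boundary condition [22] retains a single travelling wave. The two possible choices give complex conjugate spectra, so it suffices to retain $\Phi_1$. The exact quantization condition is then

$$
\eta\,R(\lambda)=1 .\tag{9}
$$

To evaluate $R$ and $\tau$, we use the formal solutions $P^{-1/2}\exp(\pm\int P\,dx)$, where

$$
P=\sum_{k\ge0}\lambda^{1-2k}P_k,\qquad P^2=\lambda^2Q+\frac{q(q+2)}{4x^2}-P^{1/2}\big(P^{-1/2}\big)''.\tag{10}
$$

This recursion gives $P_0=\sqrt Q$ and

$$
P_1=\frac{q(q+2)}{8x^2\sqrt Q}+\frac{Q''}{8Q^{3/2}}-\frac{5Q'^2}{32Q^{5/2}}.\tag{11}
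$$

Each $P_k$ is $\sqrt Q$ times an even rational function, and is $O(x^{2-6k})$ at infinity.

Put $\xi=\int_{x_-}^x\sqrt Q\,dx$, with $\sqrt Q>0$ on the barrier. Call a path *progressive* if it avoids the origin and the zeros of $Q$, and $\operatorname{Re}(\lambda\xi)$ does not decrease along it. We use the Liouville–Green theorem [21, ch. 10] in the following form. On a progressive path joining two directions at infinity, the solution that decays at the initial (final) end is asymptotic to a multiple of the formal solution with the upper (lower) sign. The expansion holds to all orders as $\lambda\to\infty$, uniformly along the path, and may be differentiated. The convergence hypothesis of the theorem is met by the decay of the $P_k$.

Suitable paths exist throughout any sector $|\arg\lambda|\le\pi/2-\vartheta$ with $\vartheta>0$. Indeed, $\xi$ is a Schwarz–Christoffel map of the first quadrant. It sends the imaginary axis, the well, the barrier and the dS region respectively to
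$$-iI-[0,\infty),\qquad [-iI,0],\qquad [0,J],\qquad J-i[0,\infty).$$
The image of the quadrant is the polygon with this boundary that contains the upper half-plane. Comparing with $w$ on the two axes shows that

$$
\xi=-iw+J-iI+O(1/x)\tag{12}
$$

in this quadrant. The fourth quadrant is its mirror image.

Let $\mathcal C_1$ be the preimage of the straight line through $J/2$ with inclination $\vartheta/2$. It runs from the sector of $\Phi_{-3}$, across the barrier, to the sector of $\Phi_1$. Let $\mathcal C_2$ be the preimage of the half-line $-iI/2-[0,\infty)$ together with its mirror image. It runs from the sector of $\Phi_{-3}$, across the well, to that of $\Phi_3$. Along each path the continued variable $\xi$ traces a straight line, and both paths are progressive.

Equations (5) and (12) fix the leading terms:

$$
\begin{aligned}
\text{on }\mathcal C_1:\quad&\Phi_{-3}\simeq e^{i\pi/4-\lambda(J+iI)}Q^{-1/4}e^{\lambda\xi},\qquad
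\Phi_1\simeq e^{-i\pi/4+\lambda(J-iI)}Q^{-1/4}e^{-\lambda\xi},\\
\text{in the well}:\quad&\Phi_{\pm3}\simeq\mp i\,e^{-\lambda J}|Q|^{-1/4}\exp\Big(\pm i\lambda\int_0^x|Q|^{1/2}dx\Big).
\end{aligned}\tag{13}
$$

Their Wronskians give $R\simeq ie^{-2i\lambda I}$ and $\tau\simeq e^{-2\lambda J}$. The higher orders multiply each of these by $\exp\sum_{k\ge1}\lambda^{1-2k}\int P_k\,dx$, with the integral taken along the corresponding path.

These integrals are complete elliptic integrals. We may move the final end of $\mathcal C_1$ to $i\infty$ and join the path to its image under $x\to-x$. The result is an anticlockwise loop $A$ around $[-x_-,x_-]$. Closing $\mathcal C_2$ by a large arc gives a loop around $[x_-,x_+]$. Define

$$
I_k=\frac i4\oint_AP_k\,dx,\qquad J_k=\frac12\oint_BP_k\,dx,\tag{14}
$$

where $B$ is the second loop, oriented so that $J_0=J$. Then $I_0=I$, and for $k\ge1$ the two path integrals equal $-2iI_k$ and $-2J_k$. We conclude that

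$$
R\sim i\exp\Big(-2i\sum_{k\ge0}I_k\lambda^{1-2k}\Big),\qquad
\tau\sim\exp\Big(-2\sum_{k\ge0}J_k\lambda^{1-2k}\Big),\tag{15}
$$

uniformly in the sector. In particular, $\tau$ is nonzero and exponentially small for large $\lambda$.

We can now define an analytic function $\Theta$ by $R=i\sqrt{1+\tau}\,e^{-2i\Theta}$, with the branch chosen so that $\Theta-\lambda I\to0$. By (7), $\Theta$ is real for real $\lambda$. Condition (9) becomes

$$
\boxed{\;\Theta(S)+\frac i4\ln\big[1+\tau(S)\big]=\pi(n+\mu),\qquad \mu=\frac{q+3}{4}.\;}\tag{16}
$$

The expansion of $\Theta$ holds in a complex sector, so it may be differentiated, and $\Theta$ is strictly increasing for large real $S$. We define the real levels by $\Theta(S_n)=\pi(n+\mu)$. Section 3 shows that they are exponentially close to the roots of (16). From (15),

$$
\Delta\,(n+\mu)\sim S_n+\sum_{k\ge1}\frac{b_k}{S_n^{2k-1}},\qquad b_k=\Big(\frac49\Big)^k\frac{I_k}{I},\tag{17}
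$$

and the entropy quantum is

$$
\boxed{\;\Delta=\frac{2\pi}{3I}=\frac{6\pi^2}{c\;{}_2F_1\big(\frac14,\frac34;2;4\epsilon\big)}.\;}\tag{18}
$$

To compute $b_1$, note that up to a total derivative the last two terms of (11) equal $Q''/(48Q^{3/2})$. Let $p=\sqrt{-Q}$ and $m_j=\frac14\oint x^jdx/p$, with the loop around the well oriented so that $m_0=2\,\partial_\epsilon I$. The exact differentials $d(xp)$ and $d(p/x)$ give
$$m_2=4\epsilon\,\partial_\epsilon I-3I,\qquad m_{-2}=m_2/\epsilon .$$
In terms of these moments,
$$I_1=-\frac{q(q+2)}{8}\,m_{-2}-\frac1{24}\,\partial_\epsilon(2m_0-12m_2).$$
Using the hypergeometric equation $4\epsilon(1-4\epsilon)\,\partial_\epsilon^2I=3I$, we find

$$
b_1=\frac{1}{18\epsilon}\Big[4r-\frac{1-12\epsilon}{1-4\epsilon}-q(q+2)(4r-3)\Big],\qquad r=\frac{\epsilon\,\partial_\epsilon I}{I}.\tag{19}
$$

For $c=1$, the first few terms of the series (4) give

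$$
\Delta\simeq58.164,\qquad r\simeq1.0191,\qquad b_1\simeq4.338-1.328\,q(q+2).\tag{20}
$$

Ref. [8] has $6\pi^2\simeq59.218$ in place of $\Delta$. The truncation therefore changes the leading term of the spectrum.

The action $I$ increases with $\epsilon$ and tends to $\int_0^{1/\sqrt2}(\frac12-x^2)\,dx=1/(3\sqrt2)$ as $\epsilon\to\frac14$. The area quantum thus obeys the sharp bound

$$
4\Delta>8\sqrt2\,\pi .\tag{21}
$$

No choice of $c$ or $q$ for which the barrier exists can reproduce the value $8\pi$ of [12, 23].

## 3. Emergence of the de Sitter universe

For $x\gg1$ the momentum of $\Phi_{\pm1}$ grows as $x^2$, which describes dS evolution with Hubble rate $1/L$. We now determine how the levels leak into this region.

The left-hand side of (16) equals $\pi S/\Delta+O(1/S)$, uniformly in the sector. By Rouché's theorem there is exactly one root $\tilde S_n$ near each large $\Delta(n+\mu)$, and the sector contains no other large roots. Expanding (16) about $S_n$ gives

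$$
\tilde S_n=S_n-\frac i2\Gamma_n+O(\tau^2),\qquad
\Gamma_n=\frac{\tau(S_n)}{2\Theta'(S_n)}=\frac{\Delta}{2\pi}\,e^{-\sigma S_n}\big[1+O(S_n^{-1})\big].\tag{22}
$$

Here $\sigma=3J$, which is about $0.766$ for $c=1$. All further terms of the width follow from (15).

The levels also have a meaning at real $L$, with no condition imposed at infinity. Take the flux of $\Phi_1$ as the unit. By (7) and (8), $\phi$ consists of two opposite waves of flux $\tau$ in the well, and two opposite waves of flux $|\eta R-1|^2$ in the dS region. The ratio of these fluxes is exactly

$$
\mathcal E(S)=\frac{\tau}{\big(\sqrt{1+\tau}-1\big)^2+4\sqrt{1+\tau}\,\sin^2(\Theta-\pi\mu)} .\tag{23}
$$

It is close to $4/\tau$ at each $S_n$ and of order $\tau$ between the levels. Each peak has full width $\Gamma_n$ to leading order. The wavefunction therefore exists for every $L$, but it is concentrated behind the barrier only in exponentially narrow windows around the $S_n$.

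So far $n$ has been large. For $c=1$ and $q=0$ we now prove that the roots of (9) in the region $|S|\ge40$, $|\arg S|<\pi/8$ form a single sequence, with

$$
\Big|\tilde S_n-\Delta\big(n+\tfrac34\big)\Big|<\frac{2}{n+\frac34}\qquad\text{for every }n=0,1,2,\dots\tag{24}
$$

First, $\tau\ne0$ in this region. Otherwise some solution $f(y)=\Phi(iy)$ would decay as $y\to\pm\infty$. Integration by parts would give $\int|f'|^2dy+\lambda^2\int(\epsilon+y^2+y^4)|f|^2dy=0$, which forces $\lambda^2<0$.

Next, replace $\mathcal C_1$ by the path $x^2=\frac12+s$, with $s=te^{i\pi/4}$ and $t$ real. On it,
$$Q=\kappa^2-it^2,\qquad \frac{d\xi}{dt}=\frac{e^{i\pi/4}\sqrt Q}{2x},\qquad \arg\sqrt Q\in(-\pi/4,0].$$
For $t\ge0$ we have $0\le\arg x<\pi/8$, so $\arg(d\xi/dt)$ lies in $(-\pi/8,\pi/4]$. For $t<0$ we have $\arg x<0$, so $\arg(d\xi/dt)$ is positive. It is also below $3\pi/8$, because $Q/x^2$ is the product of $\kappa-s$, whose argument is below $\pi/4$, and $(\kappa+s)/(\frac12+s)$, whose argument is negative. The path is thus progressive for $|\arg\lambda|<\pi/8$. Its ends, at $\arg x=-3\pi/8$ and $\pi/8$, lie where $\Phi_{-3}$ and $\Phi_1$ decay.

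Write $\Phi_{-3}$ as its leading term on $\mathcal C_1$ in (13) times a function $h$. Equation (3) becomes

$$
h(x)=1+\frac1\lambda\int^x\Big(1-e^{-2\lambda[\xi(x)-\xi(x')]}\Big)P_1(x')\,h(x')\,dx',\tag{25}
$$

and $R=ie^{-2i\lambda I}h_\infty$, where $h_\infty$ is the limit of $h$ at the final end. The bracket has modulus at most $2$. Iteration therefore gives $|h(x)-1|\le e^{v(x)}-1$, where $v(x)=2|\lambda|^{-1}\int^x|P_1\,dx|$. At the final end the exponential in (25) drops out, by dominated convergence. With $v$ denoting the total value of $v(x)$, we obtain

$$
\Big|h_\infty-1+\frac{2iI_1}{\lambda}\Big|\le\frac12\big(e^v-1-v\big).\tag{26}
$$

On this path,
$$2P_1=-\frac{1+3s}{Q^{3/2}}-\frac{5x^2s^2}{Q^{5/2}},\qquad |dx|=\frac{dt}{2|x|},\qquad 2^{-3/4}\le|x|\le\frac{1+|t|}{\sqrt2}.$$
Hence

$$
|\lambda|\,v\le2\int_0^\infty\Big[\frac{2^{-1/4}(1+3t)}{(\kappa^4+t^4)^{3/4}}+\frac{5\,t^2(1+t)}{2\sqrt2\,(\kappa^4+t^4)^{5/4}}\Big]dt
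<\frac{4.33}{\kappa^2}+\frac{10.16}{\kappa}<44 .\tag{27}
$$

Here we used the beta integrals $\frac14B(\frac14,\frac12)\simeq1.311$ and $\frac14B(\frac34,\frac12)\simeq0.599$, together with $\kappa^2\simeq0.205$.

For $|S|\ge40$ we have $v<0.734$, so the right-hand side of (26) is below $0.325\,v^2$. Since $I_1\simeq0.3514$, this gives
$$|h_\infty-1|\le\frac{0.47}{|S|}+\frac{280}{|S|^2}<0.187 .$$
With $N=n+\frac34$, condition (9) reads

$$
S+\frac{i\Delta}{2\pi}\ln h_\infty=\Delta N,\qquad\text{where}\quad
\Big|\frac{\Delta}{2\pi}\ln h_\infty\Big|\le\frac{4.9}{|S|}+\frac{2900}{|S|^2}<2 .\tag{28}
$$

On the disc $|S-\Delta N|\le2/N$ we have $|S|\ge54N$, so the logarithmic term is smaller than $1.5/N$. Rouché's theorem gives exactly one root in the disc. Conversely, any root in the region is within $2$ of some $\Delta N$ with $n\ge0$. It then satisfies $|S|\ge54N$ and lies in that disc. This proves (24).

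The value of $S_n$ in (1) violates (24) for every $n\ge1$, and it is off by more than a whole spacing for $n\ge55$. At the inflationary value $n\simeq10^{11}$ considered in [8], the discrepancy is about $2\times10^9$ levels.

## 4. Entropy of de Sitter space

We adopt the thermodynamic postulates of [6–8].

1. The AH has the Misner–Sharp–Hernandez mass $M=L/2$, and the transition $n+1\to n$ emits the frequency $\omega_n=M_{n+1}-M_n$.
2. The radiative width is $\beta\omega_n$, with $\beta$ constant, so the time–energy uncertainty relation gives the power $\beta\omega_n^2$. This width is distinct from the tunnelling width (22).
3. The power equals the Stefan–Boltzmann value $(\pi^2/60)\,4\pi L^2T^4$.
4. The unified first law [24] holds, with work density $\rho_\Lambda=3/(8\pi L^2)$ and volume $V=4\pi L^3/3$. For positive $T$ it reads $T\,dS_{\rm AH}=-(dM-\rho_\Lambda\,dV)=dL$.

A transition involves two radii, and these postulates do not say which one to use. Let $L^{(1)}$ be the radius in the Stefan–Boltzmann law. Write $\delta_n=S_{n+1}-S_n$ and $\bar L_n=(L_n+L_{n+1})/2$, so that $\omega_n=\delta_n/(4\pi\bar L_n)$ exactly. Requiring $2\pi LT\to1$ fixes $\beta=\pi/(15\Delta^2)$, and we obtain

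$$
T_n=\frac1{2\pi}\sqrt{\frac{\delta_n}{\Delta\,\bar L_nL^{(1)}}}.\tag{29}
$$

The function $\Theta$ extends these quantities to real $n$. Inverting (17) gives the spacing to all orders. With $S=S_n$, its first terms are

$$
\delta=\Delta\Big[1+\frac{b_1}{S^2}-\frac{\Delta b_1}{S^3}+O(S^{-4})\Big].\tag{30}
$$

We first follow the prescription of [8], which evaluates everything at the lower level and integrates the first law in differential form. Then

$$
\frac{dS_{\rm AH}}{dS}=\frac{1}{2\pi LT}=\Big(\frac\Delta\delta\Big)^{1/2}\Big(\frac{1+\sqrt{1+\delta/S}}{2}\Big)^{1/2}.\tag{31}
$$

Together with (17), this determines both $T$ and $S_{\rm AH}$ to every order in $1/S$. The first terms are

$$
T=\frac1{2\pi L}\Big[1-\frac{\Delta}{8S}+\Big(\frac{7\Delta^2}{128}+\frac{b_1}{2}\Big)\frac1{S^2}+O(S^{-3})\Big],\tag{32}
$$

$$
\boxed{\;S_{\rm AH}=S+\frac\Delta8\ln S+\text{const}+\Big(\frac{5\Delta^2}{128}+\frac{b_1}{2}\Big)\frac1S-\Big(\frac{21\Delta^3}{2048}+\frac{9\Delta b_1}{32}\Big)\frac1{S^2}+O(S^{-3}).\;}\tag{33}
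$$

The terms free of the $b_k$ can be summed in closed form. Set $\delta=\Delta$ and let $y$ be the right-hand side of (31), so that $S=\Delta/[4y^2(y^2-1)]$. Integrating $y\,dS$ by parts gives

$$
S_{\rm AH}\big|_{\delta=\Delta}=Sy-\frac{\Delta}{4y}+\frac\Delta8\ln\frac{y+1}{y-1}+\text{const}.\tag{34}
$$

If $\Delta$ is replaced by $6\pi^2$, the first two terms of (32) are the temperature of [8]. Inserting that temperature in the first law, however, gives the logarithmic coefficient $+3\pi^2/4$, and not the value $-15\pi^2/4$ in (1). With the full potential and $c=1$, the coefficient is $\Delta/8\simeq7.27$.

We next ask how much of (33) depends on the choice of the lower level. Let $L^{(2)}$ be the radius to which $T_n$ is attached in the first law, and let $L^{(1)}$ and $L^{(2)}$ be any smooth homogeneous means of $L_n$ and $L_{n+1}$. Then

$$
L^{(j)}=L_n\Big[1+\theta_j\frac{\Delta}{2S}+O(S^{-2})\Big],\qquad 0\le\theta_j\le1,\tag{35}
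$$

where $\theta_j$ is the weight of the upper level. Equations (29) and (30) give

$$
\frac{dS_{\rm AH}}{dS}=\frac{1}{L^{(2)}}\sqrt{\frac{\Delta\,\bar L_nL^{(1)}}{\delta_n}}=1+\frac{\alpha}{S}+O(S^{-2}),\qquad
\boxed{\;\alpha=\frac\Delta8\,(1+2\theta_1-4\theta_2).\;}\tag{36}
$$

Thus $S_{\rm AH}=S+\alpha\ln S+\text{const}+O(1/S)$, and the possible coefficients fill exactly the interval $|\alpha|\le3\Delta/8$. The coefficient in (1) is $-5/8$ of the spacing used there, so none of these prescriptions produces it.

Equation (36) also accounts for the result of [12]. There the temperature is a forward difference quotient attached to the lower level. This corresponds to $\theta_1=\frac12$ and $\theta_2=0$, and with their spacing $2\pi$ it gives their coefficient $\pi/2$. The authors of [12] note that the coefficient is scheme dependent, but regard the presence of the logarithm as robust.

In this method the logarithm itself is scheme dependent. Exchanging the two levels sends $\theta_j\to1-\theta_j$ and reverses the sign of $\alpha$. Any prescription that treats the two levels alike, as is natural for a transition in equilibrium, therefore has $\alpha=0$.

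For the simplest symmetric prescription the entropy can be written exactly. Take $L^{(1)}=\bar L_n$ and apply the first law from level to level. Then

$$
T_n=\frac{1}{2\pi\bar L_n}\sqrt{\frac{\delta_n}{\Delta}},\qquad
S_{\rm AH}^{(n+1)}-S_{\rm AH}^{(n)}=\frac{L_{n+1}-L_n}{T_n}=\sqrt{\Delta\,\delta_n}.\tag{37}
$$

Summing with the identity $2\sqrt{\Delta\delta}=\Delta+\delta-(\sqrt\delta-\sqrt\Delta)^2$ gives

$$
S_{\rm AH}^{(n)}=\frac{S_n}{2}+\frac{\Delta}{2\pi}\Theta(S_n)+\frac12\sum_{m\ge n}\big(\sqrt{\delta_m}-\sqrt\Delta\big)^2+\text{const}.\tag{38}
$$

The series converges because, by (30), its terms are $O(m^{-4})$. Using (17), we arrive at

$$
\boxed{\;S_{\rm AH}=S+\text{const}+\frac{b_1}{2S}+\frac{12b_2+b_1^2}{24S^3}+O(S^{-5}).\;}\tag{39}
$$

Only odd powers of $S$ occur, to all orders. The reason is that the expansion of $S_n$ is odd in $n+\mu$, so the summand in (38) is even in $m+\mu+\frac12$. The midpoint Euler–Maclaurin formula then makes the sum odd in $n+\mu$.

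In this prescription an exactly uniform spectrum gives exactly the area law. The corrections in (39) therefore come entirely from the nonuniformity of the WDW spectrum, which is absent from the harmonic approximation. For $c=1$ and $q=0$, the leading one is $2.17/S$.

The tunnelling exponent has the same structure. By (15), $-\ln\tau=\sigma S+4J_1/(3S)+\dots$ contains only odd powers, and $\sigma\to1$ as $\epsilon\to0$. This does not conflict with the logarithm found in [16], where the Casimir energy is fixed and $\epsilon$ vanishes as $1/S$. Nor does it conflict with the one-loop logarithms of [4], which arise from fluctuations that (2) does not contain.

## 5. Conclusion

We have solved the horizon quantization problem of the holographic model without truncating its potential. The exact condition (16) gives the levels and their exponentially small widths to all orders. The entropy quantum is (18) rather than $6\pi^2$, and the area quantum always exceeds $8\sqrt2\,\pi$. For $c=1$ and $q=0$, every level is located by the explicit bound (24).

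Under the thermodynamic postulates of [6–8], this spectrum fixes the temperature and entropy to all orders. In the prescription of [8] the logarithmic coefficient is $+\Delta/8$. In general it is given by (36), and it vanishes for every symmetric prescription, where the first correction is of inverse-area type, as in (39).

These conclusions concern the minisuperspace equation (2), with the cutoff treated as a continuous function of $L$. A logarithmic coefficient independent of the prescription would require input beyond the level spacing, such as the fluctuation determinants of the gravitational and matter fields.
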